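\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAA}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbA}{\mathbb{A}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[The Zassenhaus filtration and Magnus representations]
{The Zassenhaus Filtration, Magnus Representations, and Galois $p$-Extensions}
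\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an infinite field with a root of unity of order $p$.
Its absolute Galois group acts unipotently on the mod-$p$ Magnus algebras of the lines $\dbA^1\setminus S$, with $S\subset F$ finite, and on their modules of paths.
We prove that every extension of degree $p^m$ inside the maximal pro-$p$ extension of $F$ is cut out by the subquotients of length $p^{m-1}+1$ of these representations.
This length is optimal.
When $F$ contains all $p$-power roots of unity, it follows that such an extension lies in a torsion-free nilpotent extension of class at most $p^{m-1}$, which is again optimal.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an infinite field $F$ containing a root of unity of order $p$.
Let $G=G_F$ be its absolute Galois group, $F(p)$ its maximal pro-$p$ extension, and $(G_n)$ the $p$-Zassenhaus filtration of $G$.
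Kummer theory describes the fixed field of $G_2$.
By results of Min\'a\v c, Spira and Efrat, $G_3$ is the intersection of the kernels of all representations $G\to\U_3(\dbF_p)$, where $\U_n$ denotes the upper unitriangular group (\cite{MS96}, \cite[Cor.~12.3]{Ef14}).
Efrat \cite{Ef14} extended this to all levels for free groups, by means of the Magnus algebra.
Much less is known about the higher levels for Galois groups.
The group $\Gal(F(p)/F)$ has recently been determined when it is finitely generated \cite{Ps26}, whereas for general fields even the Massey vanishing conjecture of \cite{MT17} has turned out to be false \cite{MTT26}.

In this paper we show that Magnus algebras control all the $p$-extensions of an arbitrary $F$, at exactly the rate allowed by the Zassenhaus filtration.
The free groups that we use do not present $G$; rather, $G$ acts on them.

Specifically, let $S\subset F$ be finite and let $x,x'\in F\setminus S$.
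The geometric pro-$p$ fundamental group $\pi$ of $\dbA^1\setminus S$ at $x$ is free of rank $|S|$, so $\dbF_p[[\pi]]$ is a Magnus algebra.
Let $I$ be its augmentation ideal.
The pro-$p$ paths from $x$ to $x'$ span a free $\dbF_p[[\pi]]$-module $M$ of rank one.
The group $G$ acts on $M$, and acts trivially on each $MI^j/MI^{j+1}$.
We call the finite $G$-modules
\[
MI^j/MI^{j+n},\qquad j\geq0,
\]
the \textbf{Magnus representations of length $n$}.
Their matrix entries are mod-$p$ Galois analogs of multiple polylogarithms at $F$-rational points (compare \cite{Wo04}).
Let $G_{[n]}=G_{F,[n]}$ be the intersection of their kernels, for all $S,x,x',j$.
This is the \textbf{Magnus filtration} of $G$.
It satisfies $G_n\leq G_{[n]}$, and representations of dimension bounded in terms of $n$ suffice to define $G_{[n]}$ (\S\ref{sec:magnus}).
Our main result is:

\begin{thmA}
Let $F\subset L\subseteq F(p)$ and $[L:F]=p^m$, with $m\geq1$.
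Then $G_{[p^{m-1}+1]}$ acts trivially on $L$.
\end{thmA}

The index cannot be lowered: if $L/F$ is cyclic, then already the subgroup $G_{p^{m-1}}$ of $G_{[p^{m-1}]}$ acts non-trivially on $L$.

Unlike general mod-$p$ Galois representations, the Magnus representations come with lifts to $\dbZ_p$.
This leads to a statement in which no geometry appears:

\begin{thmAA}
Assume that $F$ contains all roots of unity of $p$-power order, and let $L$ be as in Theorem A.
Then $L$ is contained in a Galois extension of $F$ whose group is a finitely generated torsion-free nilpotent pro-$p$ group of class at most $p^{m-1}$.
\end{thmAA}

The group of the Galois closure of $L/F$ can be a $p$-Sylow subgroup $W_m$ of the symmetric group on $p^m$ letters, which has class $p^{m-1}$.
In that case the torsion is removed with no increase in the class.

Both theorems follow from a comparison of the Magnus filtrations of two fields:

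\begin{thmB}
Let $E/F$ be a cyclic extension of degree $p$.
Then
\[
G_{F,[pk+1]}\leq G_{E,[k+1]}\qquad\text{for every }k\geq1.
\]
\end{thmB}

We also show that $G_{[n]}$ and $G_n$ have the same image in every quotient of $G$ of the form $W_m$, for all $n$ (Corollary \ref{cor:wreath}), and that $G_{[n]}=G_n$ for $n\leq3$ (Corollary \ref{cor:three}).
We have not been able to decide whether $G_{[n]}=G_n$ in general.
That would be a mod-$p$ analog of Goncharov's conjecture that multiple polylogarithms generate all mixed Tate motives \cite{Go01}.

For the proof of Theorem B write $E=F(u)$ with $u^p\in F$, and remove all $F$-rational hyperplanes from the projective space of the $F$-vector space $E$.
Multiplication by $u$ is an automorphism of order $p$ of what remains, with an $E$-rational fixed point $z$.
Every configuration of points of $E$ is the image of $z$ under an $F$-linear map.
Since $u$ preserves no proper non-zero subspace of $E$, the cohomology of this large arrangement differs from that of a torus only by free $\dbF_p[\dbZ/p]$-modules.
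Koszul duality carries this over to the fundamental group.
We deduce that an element of this group which is $u$-invariant modulo the $(pk+1)$-th Zassenhaus subgroup lies in the $(k+1)$-th one (Theorem \ref{thm:fixed}).

Galois actions on pro-$p$ fundamental groups of punctured lines were introduced by Ihara \cite{Ih86}.
Anderson and Ihara \cite{AI88} described their kernels by nested radicals (see Corollary \ref{cor:radicals}).
They asked whether $\dbP^1\setminus\{0,1,\infty\}$ cuts out the maximal pro-$p$ extension of $\dbQ(\mu_p)$ unramified outside $p$; for odd regular primes this follows from \cite{Sh02} and \cite{Br12}.
For motives with rational coefficients over number fields see \cite{KRS26}.
Pop and Topaz \cite{PT21} recover absolute Galois groups from hyperplane arrangements whose members are permuted by the Galois group; here all punctures are rational.
As for the tools, fibered arrangements are due to Falk and Randell \cite{FR85}, and Lemma \ref{lem:torus} is close to computations of Almkvist and Fossum \cite{AF78}.
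The use of a norm modulo traces in Theorem \ref{thm:fixed} is borrowed from Smith theory.

\section{Preliminaries on polynomial functions}

Let $\pi$ be a pro-$p$ group and $I=I_\pi$ the augmentation ideal of $\dbF_p[[\pi]]$.
Powers of $I$ are understood to be closed, and all cohomology has coefficients in $\dbF_p$.
By the theorem of Jennings and Lazard, $\pi_n=\pi\cap(1+I^n)$ \cite[Th.~12.9]{DDMS99}.
In particular, $\pi_n$ acts trivially on every $\dbF_p[[\pi]]$-module which has a filtration with $n$ trivial quotients.

Let $\cO_n(\pi)$ be the space of continuous functions $\pi\to\dbF_p$ whose linear extension vanishes on $I^{n+1}$.
Thus $\cO_0(\pi)$ consists of the constants, and $\cO_i(\pi)\cO_j(\pi)\subseteq\cO_{i+j}(\pi)$.
The functions in $\cO_n(\pi)$ factor via $\pi/\pi_{n+1}$, and
\begin{equation}
\label{eq:separate}
c\in\pi_{n+1}\iff f(c)=f(1)\text{ for all }f\in\cO_n(\pi).
\end{equation}
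Put $K_n(\pi)=\cO_n(\pi)/\cO_{n-1}(\pi)$, with $K_0(\pi)=\dbF_p$.
It is dual to $I^n/I^{n+1}$, and so is a subspace of $H^1(\pi)^{\otimes n}$.

\begin{prop}[Positselski--Vishik]
\label{prop:PV}
Suppose that $\pi$ is finitely generated and that $H^\bullet(\pi)$ is a Koszul algebra.
Then $\bigoplus_nK_n(\pi)$ is its quadratic dual coalgebra.
Consequently, for $n\geq1$ the Koszul complex
\[
0\to K_n(\pi)\to K_{n-1}(\pi)\otimes H^1(\pi)\to\cdots\to K_0(\pi)\otimes H^n(\pi)\to0
\]
is exact.
\end{prop}

See \cite[\S3]{PV95} and \cite[\S4]{Po17}.
The differential multiplies the last tensor factor of $K_i(\pi)$ into the cohomology, so the complex is functorial in $\pi$.

\begin{lem}
\label{lem:strict}
Let $N$ be a closed normal subgroup of $\pi$ which is free pro-$p$ of finite rank $\geq2$, and suppose that $\pi$ acts trivially on $N/N_2$.
Then
\begin{enumerate}
\item[(a)] $[\pi_n,N]\leq N_{n+1}$;
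\item[(b)] $N\cap\pi_n=N_n$.
\end{enumerate}
\end{lem}
\begin{proof}
The graded algebra of $\dbF_p[[N]]$ is the tensor algebra on $N/N_2$, so conjugation by $\pi$ is trivial on it.
Hence $\pi_n$ acts trivially on $I_N/I_N^{n+1}$, which is (a).

Let $\nu\in N\cap\pi_n$, and suppose that $\nu\in N_j\setminus N_{j+1}$ with $j<n$.
By (a), the leading term of $\nu-1$, which has degree $j$, commutes with all elements of degree $1$.
But the center of a tensor algebra on at least two generators consists of scalars.
This contradiction proves (b).
\end{proof}

Let $C$ be a cyclic group of order $p$.
We record some standard facts about $\dbF_p[C]$-modules, of any dimension.
They hold because free, projective, injective and cohomologically trivial $\dbF_p[C]$-modules are the same \cite[Ch.~VI]{Bro82}.

\begin{lem}
\label{lem:free}
\begin{enumerate}
\item[(a)] If all terms but one of a bounded exact complex are free, then so is the remaining term.
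\item[(b)] The tensor product of a free module with any module is free.
\item[(c)] A direct sum of subspaces which are permuted freely by $C$ is free.
\item[(d)] A module is free if and only if its Tate cohomology vanishes.
In that case every invariant element is a trace $\sum_{\sigma\in C}\sigma h$.
\end{enumerate}
\end{lem}

\section{Hyperplane complements}

Fix an algebraic closure $\bar F$ of $F$, and identify $G$ with $\Aut(\bar F/F)$.
The \'etale cohomology of an $F$-variety $X$, and its fundamental group, are always taken over $\bar F$.
We write $\pi(X,x)$ for the maximal pro-$p$ quotient of this group.
A \textbf{path} from $x$ to $x'$ is an isomorphism between the corresponding fiber functors on the finite \'etale covers with $p$-group monodromy.
Paths are composed from right to left.
An open dense inclusion of smooth connected varieties is surjective on paths with given endpoints.

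A \textbf{complement} over $F$ is an affine space with finitely many $F$-rational hyperplanes removed.
Equivalently, it is a projective space with a finite non-empty set of such hyperplanes removed.
It has $F$-points, as $F$ is infinite.
A complement of dimension $1$ is a \textbf{punctured line}.

We define \textbf{fibered} complements by induction on the dimension.
A point is fibered.
If $B$ is fibered, and $s_1,\ldots,s_r$ are affine-linear functions over $F$ whose values at each point of $B$ are distinct, then
\begin{equation}
\label{eq:fibered}
X=\{(b,t)\in B\times\dbA^1\mid t\neq s_1(b),\ldots,s_r(b)\}
\end{equation}
is fibered, in any choice of affine coordinates.
Examples are split tori and the spaces $\Conf_r$ of $r$ distinct ordered points of $\dbA^1$.

Every complement contains a fibered one.
Indeed, write the hyperplanes which involve the last coordinate $t$ as $t=s_i(b)$, add the hyperplanes $s_i=s_j$ to the remaining ones, and use induction on the base.

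\begin{lem}
\label{lem:fibered}
Let $X\to B$ be as in \eqref{eq:fibered}, and let $X_b$ be a fiber.
\begin{enumerate}
\item[(a)] The sequence $1\to\pi(X_b)\to\pi(X)\to\pi(B)\to1$ is exact, and $\pi(X)$ acts trivially on $\pi(X_b)/\pi(X_b)_2$.
\item[(b)] $H^\bullet(\pi(X))=H^\bullet(X)$, and this algebra is Koszul.
\end{enumerate}
\end{lem}
\begin{proof}
Denote the projection by $q$.
The sheaves $R^iq_*\dbF_p$ are constant and compatible with base change.
Their bases are $1$ for $i=0$, and the Kummer classes of the functions $t-s_j$ for $i=1$.
Call a sheaf unipotent if it is an iterated extension of copies of $\dbF_p$.
By d\'evissage, the $R^iq_*$ of a unipotent sheaf are unipotent and compatible with base change.
The same holds over any finite cover of $B$.

Let $\tilde B,\tilde X$ be the universal pro-$p$ covers.
We may assume inductively that $\tilde B$ is acyclic.
Unipotent sheaves on $\tilde B$ are constant.
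So, by the Leray spectral sequence, every finite $p$-cover of $X\times_B\tilde B$ has the same cohomology as its fiber over a point of $\tilde B$ above $b$.
In the limit, this holds for $\tilde X$ and its fiber $Y$.
Hence $Y$ is connected and $H^1(Y)=0$, that is, $Y$ is the universal pro-$p$ cover of $X_b$.
This gives the exact sequence.
Moreover, $Y$ is a limit of affine curves, so $\tilde X$ is acyclic, and $H^\bullet(\pi(X))=H^\bullet(X)$.

The Kummer classes above are defined on all of $X$, so the action in (a) is trivial.
For the same reason $H^\bullet(X)$ is free over $H^\bullet(B)$, with a basis consisting of $1$ and of elements of degree $1$.
Its quotient by the ideal generated by $H^{>0}(B)$ lives in degrees $0$ and $1$, and is therefore Koszul.
By induction and the change of rings spectral sequence, $H^\bullet(X)$ is Koszul (see \cite[Ch.~2, \S5]{PP05}).
\end{proof}

Let $V$ be a finite-dimensional $F$-vector space, and $\Lambda$ a finite non-empty set of non-zero linear forms on $V$.
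Let $\hat U\subset V$ and $U\subset\dbP(V)$ be the complements of their zeros.
Each $\lambda\in\Lambda$ has a Kummer class $(\lambda)\in H^1(\hat U)$.
We need the decomposition of Brieskorn and Orlik--Solomon:
\begin{equation}
\label{eq:brieskorn}
H^i(\hat U)=\bigoplus_{Y\subseteq V^*,\ \dim Y=i}H_Y.
\end{equation}
Here $H_Y$ is spanned by the products $(\lambda_1)\cup\cdots\cup(\lambda_i)$, where $\lambda_1,\ldots,\lambda_i\in\Lambda$ is a basis of $Y$, and each such product is non-zero.
See \cite[Ch.~3 and \S5.4]{OT92}.
The proof, by deletion and restriction, uses only the Gysin sequence, and applies equally to \'etale cohomology (compare \cite{Le92}).
As $\hat U\to U$ is a trivial $\mathbb{G}_m$-torsor, there are also natural exact sequences
\begin{equation}
\label{eq:gysin}
0\to H^i(U)\to H^i(\hat U)\to H^{i-1}(U)\to0.
\end{equation}

\section{The Magnus filtration}
\label{sec:magnus}

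Let $X$ be a geometrically connected $F$-variety, $g\in G$, and $\gamma$ a path from $x$ to $x'$, where $g$ fixes $x$ and $x'$.
We say that $g$ \textbf{fixes $\gamma$ to order $n$} if
\[
\gamma\inv g(\gamma)\in\pi(X,x)_n.
\]
The set of paths with this property is closed, and is stable under composition, inversion, and $F$-morphisms.

\begin{lem}
\label{lem:criterion}
An element $g\in G$ lies in $G_{[n]}$ if and only if, on every punctured line over $F$,
\begin{enumerate}
\item[(i)] $g$ fixes to order $n$ all paths between $F$-points; and
\item[(ii)] $g$ fixes to order $n+1$ all loops at $F$-points.
\end{enumerate}
\end{lem}
\begin{proof}
Condition (i) says that $g$ is trivial on each $M/MI^n$, and (ii) says that it is trivial on each $I/I^{n+1}$.
Since $g$ respects products, together they give $(g-1)MI^j\subseteq MI^{j+n}$ for all $j$.
\end{proof}

As $F$ contains the $p$-th roots of unity, $G$ acts trivially on $H^1(\dbA^1\setminus S)$.
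Hence $G_{[1]}=G$.
The elements of $G_{[n]}$ are those $g$ for which $g-1$ raises the filtration of every $M$ by $n$.
It follows that
\begin{equation}
\label{eq:central}
[G_{[i]},G_{[j]}]\leq G_{[i+j]},\qquad G_{[i]}^p\leq G_{[pi]},\qquad G_n\leq G_{[n]}.
\end{equation}
If $\gamma$ is a path from $1$ to $a\in F^\times$ in $\dbA^1\setminus\{0\}$, then $g$ fixes $\gamma$ to order $2$ if and only if it fixes $\sqrt[p]{a}$.
Therefore $G_{[2]}=G_2$.

\begin{rem}
In the definition of $G_{[n]}$ one may restrict to $j\leq1$ and $|S|\leq n$.
Indeed, $\pi$ is free on inertia generators indexed by $S$, and a monomial of degree $\leq n$ in the Magnus expansion survives when all punctures not occurring in it are filled in.
Thus $G_{[n]}$ is an intersection of kernels of representations $G\to\U_d(\dbF_p)$, with $d\leq n+n^2+\cdots+n^n$.
\end{rem}

\begin{lem}
\label{lem:lines}
If $g$ satisfies condition \textup{(i)} of Lemma \ref{lem:criterion}, then it fixes to order $n$ every path between $F$-points of every complement $U$ over $F$.
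\end{lem}
\begin{proof}
The Kummer classes of the affine equations of the removed hyperplanes form a basis of $H^1(U)$.
A general $F$-line $\ell$ meets these hyperplanes in distinct points.
So $H^1(U)\to H^1(\ell\cap U)$ is injective, and by the Frattini argument, $\pi(\ell\cap U)\to\pi(U)$ is onto.
Furthermore, any two $F$-points of $U$ lie on an $F$-line.
Hence each path in question is a product of paths between $F$-points of punctured lines in $U$.
\end{proof}

\section{Almost invariant elements}
\label{sec:fixed}

Let $E=F(u)$ be cyclic of degree $p$ over $F$, with $u^p\in F$.
We view $E$ as an $F$-vector space, so that $\dbP(E)\cong\dbP^{p-1}_F$.
The linear forms on $E$ are
\[
\lambda_e(t)=\Tr_{E/F}(et),\qquad e\in E.
\]
Let $z$ be the $E$-point of $\dbP(E)$ with homogeneous coordinates $\lambda_e(z)=e$.
It lies on no $F$-rational hyperplane.

Multiplication by $u$ generates a group $C$ of order $p$ of $F$-automorphisms of $\dbP(E)$.
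Since $\lambda_e\circ u=\lambda_{eu}$, it fixes $z$.
It therefore acts on the pro-$p$ group
\[
\Pi=\varprojlim_U\pi(U,z),
\]
where $U$ ranges over all complements over $F$ in $\dbP(E)$.
The transition maps are surjective, and the fibered $U$ are cofinal.
By Lemma \ref{lem:fibered} and Proposition \ref{prop:PV}, and since direct limits are exact, $H^\bullet(\Pi)=\varinjlim H^\bullet(U)$, and the Koszul complexes of $\Pi$ are exact.

Let $T$ be the complement defined by the basis $\lambda_1,\lambda_u,\ldots,\lambda_{u^{p-1}}$ of the space of linear forms.
It is a $C$-stable torus, and $\Pi$ maps onto
\[
\Theta=\pi(T,z)\cong\dbZ_p^p/\dbZ_p(1,\ldots,1).
\]
Here $C$ permutes the coordinates cyclically.

\begin{lem}
\label{lem:cohomology}
For every $i$, the map $H^i(\Theta)\to H^i(\Pi)$ is injective, and its cokernel is a free $\dbF_p[C]$-module.
\end{lem}
\begin{proof}
By \eqref{eq:brieskorn}, $H^i(\hat T)\to\varinjlim H^i(\hat U)$ is injective.
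By \eqref{eq:gysin}, so is $H^i(\Theta)\to H^i(\Pi)$.
Denote the cokernels by $\hat Q^i$ and $Q^i$, respectively.
The scalar $u^p$ acts trivially on the Kummer classes $(\lambda)$, so \eqref{eq:gysin} yields exact sequences of $\dbF_p[C]$-modules
\[
0\to Q^i\to\hat Q^i\to Q^{i-1}\to0.
\]
The module $\hat Q^i$ is a direct sum indexed by the $i$-dimensional $F$-subspaces $Y$ of the space of linear forms, and $C$ permutes the summands as it permutes the $Y$.
A $u$-stable $Y$ is a subspace over $F(u)=E$ of a one-dimensional $E$-vector space.
So for $0<i<p$ there is no such $Y$, and $\hat Q^i$ is free.
As $Q^0=0$, Lemma \ref{lem:free}(a) shows inductively that $Q^i$ is free for $i<p$.
For $i\geq p$ it vanishes, because the $U$ are affine of dimension $p-1$.
\end{proof}

\begin{lem}
\label{lem:compare}
For every $n$, the $\dbF_p[C]$-module $\cO_n(\Pi)/\cO_n(\Theta)$ is free.
\end{lem}
\begin{proof}
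Since $\Pi\to\Theta$ is onto, $K_n(\Theta)\subseteq K_n(\Pi)$.
It suffices to show that the quotient is free for all $n$, which we do by induction.
For $n=0$ it is zero.

Let $n\geq1$.
The Koszul complex of $\Theta$ is a $C$-stable subcomplex of that of $\Pi$.
Both are exact, so the quotient complex is exact.
For $i\geq1$, its $i$-th term is an extension of
\[
K_{n-i}(\Pi)\otimes\bigl(H^i(\Pi)/H^i(\Theta)\bigr)
\quad\text{by}\quad
\bigl(K_{n-i}(\Pi)/K_{n-i}(\Theta)\bigr)\otimes H^i(\Theta).
\]
These modules are free, by Lemma \ref{lem:cohomology}, the induction hypothesis, and Lemma \ref{lem:free}(b).
So the remaining term $K_n(\Pi)/K_n(\Theta)$ is free as well.
\end{proof}

\begin{lem}
\label{lem:torus}
For $k\geq1$, the $\dbF_p[C]$-module $\cO_{pk}(\Theta)/\cO_0(\Theta)$ is free.
\end{lem}
\begin{proof}
We prove this for the dual module $I_\Theta/I_\Theta^{pk+1}$.
Let $R=\dbF_p[[X_1,\ldots,X_p]]$, with maximal ideal $\mathfrak m$, and with $C$ permuting the variables cyclically.
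Then $\dbF_p[[\Theta]]=R/(\delta)$, where $\delta=\prod_i(1+X_i)-1$.
Since $\delta\in\mathfrak m\setminus\mathfrak m^2$, there is an exact sequence of $\dbF_p[C]$-modules
\[
0\to R/\mathfrak m^{pk}\xrightarrow{\ \delta\ }\mathfrak m/\mathfrak m^{pk+1}\to I_\Theta/I_\Theta^{pk+1}\to0.
\]
The first two terms have bases of monomials, permuted by $C$.
Setting $\nu=X_1\cdots X_p$, the fixed monomials are $1,\nu,\ldots,\nu^{k-1}$ in the first, and $\nu,\ldots,\nu^k$ in the second.
So multiplication by $\nu$ embeds the first term in the second with a free cokernel, and induces an isomorphism in Tate cohomology.

The monomials of $\delta-\nu$ are indexed by the proper non-empty subsets of $\{1,\ldots,p\}$, which $C$ permutes freely.
Thus $\delta-\nu$ is a trace.
Multiplication by it is therefore the trace of a linear map, and is zero in Tate cohomology.
Hence $\delta$ also induces an isomorphism, and the third term is free by Lemma \ref{lem:free}(d).
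\end{proof}

We can now prove the group-theoretic fact on which the paper rests.

\begin{thm}
\label{thm:fixed}
Let $k\geq1$ and $c\in\Pi$.
If the image of $c$ in $\Pi/\Pi_{pk+1}$ is $C$-invariant, then $c\in\Pi_{k+1}$.
\end{thm}
\begin{proof}
The module $J=\{h\in\cO_{pk}(\Pi)\mid h(1)=0\}$ is isomorphic to $\cO_{pk}(\Pi)/\cO_0(\Pi)$.
By Lemmas \ref{lem:compare} and \ref{lem:torus}, it is free.

Let $f\in\cO_k(\Pi)$ with $f(1)=0$.
The product of the $C$-conjugates of $f$ is an invariant element of $J$.
So there is $h\in J$ with
\[
\prod_{\sigma\in C}f\circ\sigma=\sum_{\sigma\in C}h\circ\sigma .
\]
Both $f$ and $h$ factor via $\Pi/\Pi_{pk+1}$, where $c$ is invariant.
Evaluating at $c$ we obtain $f(c)^p=p\,h(c)=0$.
Now use \eqref{eq:separate}.
\end{proof}

\section{Proof of Theorem B}

We keep the notation of \S\ref{sec:fixed}.

\begin{prop}
\label{prop:paths}
Let $k\geq1$.
Suppose that $g\in G$ fixes to order $pk+1$ all paths between $F$-points of punctured lines over $F$.
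Then $g\in G_E$, and $g$ fixes to order $k+1$ all paths between $E$-points
\begin{enumerate}
\item[(a)] of $\Conf_r$, for every $r$;
\item[(b)] of punctured lines over $E$.
\end{enumerate}
\end{prop}
\begin{proof}
As noted after \eqref{eq:central}, $g$ fixes the $p$-th roots of all elements of $F$.
So it fixes $E$ and the point $z$.

Let $U\subset\dbP(E)$ be a complement over $F$.
Choose a path $\gamma$ from $z$ to an $F$-point of $U$, and let
\[
c_U\in\pi(U,z)/\pi(U,z)_{pk+1}
\]
be the class of $\gamma\inv g(\gamma)$.
Any other choice has the form $\beta\gamma$, where $\beta$ is a path between $F$-points.
By Lemma \ref{lem:lines}, $g$ fixes $\beta$ to order $pk+1$, so $c_U$ does not depend on the choice.
Therefore the $c_U$ are compatible with inclusions, and define an element of $\Pi/\Pi_{pk+1}$.

The isomorphism $u\colon U\to uU$ is defined over $F$ and fixes $z$.
Hence it maps $c_U$ to $c_{uU}$, and our element is $C$-invariant.
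By Theorem \ref{thm:fixed}, it lies in $\Pi_{k+1}/\Pi_{pk+1}$.
In other words, $g$ fixes every such $\gamma$ to order $k+1$.

\medskip

(a) \quad
Let $e=(e_1,\ldots,e_r)\in\Conf_r(E)$.
Let $U$ be the complement defined by $\lambda_1$ and the forms $\lambda_{e_i-e_j}$, $i\neq j$.
The $F$-morphism
\[
U\to\Conf_r,\qquad t\mapsto\bigl(\lambda_{e_1}(t)/\lambda_1(t),\ldots,\lambda_{e_r}(t)/\lambda_1(t)\bigr)
\]
maps $z$ to $e$.
So $e$ is joined to an $F$-point by a path which $g$ fixes to order $k+1$.
Together with Lemma \ref{lem:lines} this gives (a).

\medskip

(b) \quad
Let $S\subset E$ have $r$ elements, and let $\gamma$ be a path in $\dbA^1\setminus S$ between $E$-points $x$ and $x'$.
After enlarging $S$ and lifting $\gamma$, we may assume that $r\geq2$.
The line $\dbA^1\setminus S$ is the fiber of $\Conf_{r+1}\to\Conf_r$ over an $E$-point.
Put $N=\pi(\dbA^1\setminus S,x)$ and $\pi=\pi(\Conf_{r+1},(S,x))$.
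By Lemma \ref{lem:fibered}(a), they satisfy the assumptions of Lemma \ref{lem:strict}.
So (a) yields
\[
\gamma\inv g(\gamma)\in N\cap\pi_{k+1}=N_{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $g\in G_{F,[pk+1]}$.
Proposition \ref{prop:paths} gives $g\in G_E$, as well as condition (i) of Lemma \ref{lem:criterion} for $E$ and $n=k+1$.

For condition (ii), let $S,x,N,\pi$ be as in the last proof, and let $\nu\in N$.
Choose a path $\beta$ in $\Conf_{r+1}$ from $(S,x)$ to an $F$-point.
Then $c=\beta\inv g(\beta)\in\pi_{k+1}$, by Proposition \ref{prop:paths}(a).
By Lemma \ref{lem:fibered}(a), $\beta N\beta\inv$ is the fundamental group of the fiber through the endpoint of $\beta$.
This fiber is a punctured line over $F$, so $g$ fixes its loop $\beta\nu\beta\inv$ to order $pk+2\geq k+2$.
Using Lemma \ref{lem:strict}(a) we conclude that
\[
g(\nu)=c\inv\beta\inv g(\beta\nu\beta\inv)\beta c\equiv c\inv\nu c\equiv\nu\pmod{N_{k+2}}.\qedhere
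\]
\end{proof}

\section{Proof of Theorems A and A$'$}

\begin{proof}[Proof of Theorem A]
Subgroups of finite $p$-groups are subnormal.
So there is a tower $F=F_0\subset F_1\subset\cdots\subset F_m=L$ of cyclic extensions of degree $p$.
By Theorem B and Kummer theory,
\[
G_{F_0,[p^{m-1}+1]}\leq G_{F_1,[p^{m-2}+1]}\leq\cdots\leq G_{F_{m-1},[2]}\leq G_L.\qedhere
\]
\end{proof}

\begin{rem}
\label{rem:paths}
Using Proposition \ref{prop:paths}(b) in place of Theorem B, we see that $g$ is trivial on $L$ as soon as it satisfies condition (i) of Lemma \ref{lem:criterion} for $n=p^{m-1}+1$.
\end{rem}

The next result contains Theorem A$'$, and needs no additional roots of unity.

\begin{thm}
Let $L$ be as in Theorem A, and put $n=p^{m-1}+1$.
There is a free $\dbZ_p$-module $\tilde M$ of finite rank, with a continuous $G$-action, such that
\begin{enumerate}
\item[(a)] $\tilde M$ has a $G$-stable filtration with $n$ quotients, each of which is a direct sum of Tate twists of $\dbZ_p$;
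\item[(b)] the kernel of the action of $G$ on $\tilde M/p\tilde M$ is contained in $G_L$.
\end{enumerate}
\end{thm}
\begin{proof}
The subgroup $G_L$ is open and contains $G_{[n]}$.
By compactness, it contains the intersection of the kernels of finitely many Magnus representations of length $n$.
Repeat their construction with $\dbZ_p$ in place of $\dbF_p$, and let $\tilde M$ be the direct sum of the resulting modules.

For $\pi=\pi(\dbA^1\setminus S,x)$, the graded algebra of $\dbZ_p[[\pi]]$ with respect to its augmentation ideal is the tensor algebra on $\pi^{\rm ab}\cong\dbZ_p(1)^S$.
So $\tilde M$ is free, satisfies (a), and reduces modulo $p$ to the sum of the chosen representations.
\end{proof}

\begin{proof}[Proof of Theorem A$'$]
Now the Tate twists are trivial.
So the image of $G$ in $\Aut(\tilde M)$ is a closed group of block unitriangular matrices over $\dbZ_p$, with $p^{m-1}+1$ diagonal blocks.
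Such a group is a finitely generated torsion-free pro-$p$ group, nilpotent of class at most $p^{m-1}$.
By (b), the corresponding extension of $F$ contains $L$.
\end{proof}

\section{Examples}

We end by comparing the Magnus filtration with the subgroups studied in \cite{Ef14}, and by making Theorem A explicit.

\begin{exam}
\label{exam:unipotent}
Let $n\geq2$.
The orbits of $\U_n(\dbF_p)$ on $\dbF_p^n$ have at most $p^{n-1}$ elements.
Applying Theorem A to the stabilizers of vectors, we see that every continuous representation $G\to\U_n(\dbF_p)$ is trivial on $G_{[p^{n-2}+1]}$.
\end{exam}

Recall that $W_m$ denotes a $p$-Sylow subgroup of the symmetric group on $p^m$ letters.
By Kaloujnine \cite{Ka48}, it has class $p^{m-1}$, and its upper and lower central series coincide.

\begin{cor}
\label{cor:wreath}
Let $\rho\colon G\to W_m$ be a continuous epimorphism.
Then for every $n$, both $\rho(G_{[n]})$ and $\rho(G_n)$ equal the $n$-th term $\gamma_n(W_m)$ of the lower central series.
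\end{cor}
\begin{proof}
Clearly $\gamma_n(W_m)\leq\rho(G_n)\leq\rho(G_{[n]})$.
Put $c=p^{m-1}$.
Theorem A, applied to the stabilizers of the letters, gives $\rho(G_{[c+1]})=1$.
This settles the case $n>c$.
For $n\leq c$ it shows, in view of \eqref{eq:central}, that $\rho(G_{[n]})$ lies in the $(c+1-n)$-th center of $W_m$, which is $\gamma_n(W_m)$.
\end{proof}

\begin{cor}
\label{cor:three}
$G_{[n]}=G_n$ for $n\leq3$.
\end{cor}
\begin{proof}
Only $n=3$ remains.
By \cite[Cor.~12.3]{Ef14}, we must show that every $\rho\colon G\to\U_3(\dbF_p)$ is trivial on $G_{[3]}$.
For $p=2$ this is Example \ref{exam:unipotent}, so let $p$ be odd.

The superdiagonal entries of $\rho$ are the Kummer characters of some $a,b\in F^\times$.
If they are linearly dependent, then $\rho(G)$ is elementary abelian, and $\rho$ is trivial on $G_{[2]}$.
Suppose they are independent.
Their cup product vanishes, so $b$ is the norm of some $e\in F(\sqrt[p]{a})$.
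The action of $G$ on the $p$-th roots of the conjugates of $e$ gives a homomorphism $G\to W_2=\dbZ/p\wr\dbZ/p$.
On the Frattini quotient $(\dbZ/p)^2$ it induces the two given characters, so it is onto.
Composing with $W_2\to W_2/\gamma_3(W_2)\cong\U_3(\dbF_p)$, we get a representation $\rho'$ with the same superdiagonal as $\rho$.
It is trivial on $G_{[3]}$, by Corollary \ref{cor:wreath}.
The corner entries of $\rho$ and $\rho'$ differ by a homomorphism $G\to\dbF_p$, which is trivial on $G_{[2]}$.
\end{proof}

Following Anderson and Ihara \cite{AI88}, an \textbf{elementary move} replaces a finite set $\Sigma\subset\bar F$ by
\[
\{t\in\bar F\mid t^p+s\in\Sigma\},\qquad\text{for some }s\in\Sigma.
\]
Thus one may extract $p$-th roots only of differences within the current set.
The inductive step in the next proof is essentially theirs.

\begin{cor}
\label{cor:radicals}
Let $L$ be as in Theorem A.
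Then $L$ is contained in the field generated over $F$ by the sets obtained from finite subsets of $F$ by at most $p^{m-1}$ elementary moves.
\end{cor}
\begin{proof}
By Remark \ref{rem:paths}, it is enough to prove the following for all $j\geq0$.
Suppose that $g\in G$ fixes pointwise a finite set $\Sigma$, and all sets obtained from it by at most $j$ moves.
Let $S\subset\Sigma$, and let $\gamma$ be a path in $\dbA^1\setminus S$ with endpoints in $\Sigma$.
Then $c=\gamma\inv g(\gamma)$ lies in $\pi_{j+1}$, where $\pi=\pi(\dbA^1\setminus S)$.

This is trivial when $j=0$ or $S=\emptyset$.
Otherwise take $s\in S$, and lift $\gamma$ along the cover $t\mapsto t^p+s$, which corresponds to a subgroup $\pi^s$ of index $p$ in $\pi$.
By induction, $c\in(\pi^s)_j$.
The inertia generators give a basis $(X_{s'})_{s'\in S}$ of $I_\pi/I_\pi^2$, and the image of $\pi^s$ there is spanned by the $X_{s'}$ with $s'\neq s$.
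So the class of $c-1$ in $I_\pi^j/I_\pi^{j+1}$ is a combination of monomials not involving $X_s$.
This holds for every $s\in S$, so the class is zero.
\end{proof}

\end{document}
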